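\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Nishida's conjecture for arbitrary even potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Fermi-Pasta-Ulam lattice with fixed endpoints and an analytic potential whose first anharmonic term has any even degree. We determine exactly for which numbers of particles almost all low-energy motions are quasi-periodic with nearly constant mode energies. For every number of particles, we prove that a positive fraction of them is. The proofs use vanishing sums of roots of unity, a commutator argument and KAM theory.
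\end{abstract}

\section{Introduction}

A Fermi-Pasta-Ulam (FPU) lattice is a row of equal masses, each tied to its neighbours by identical nonlinear springs. In the computer experiment \cite{FPU}, such a lattice was expected to spread its energy evenly over its Fourier modes. Instead the motion looked quasi-periodic. The Kolmogorov-Arnol'd-Moser (KAM) theorem suggests an explanation. It requires, however, an integrable approximation whose frequencies vary with the amplitudes, and the frequencies of the linear lattice are constant.

Nishida \cite{Nishida} found such an approximation for the potential $\frac12x^2+\frac{\beta}{4!}x^4$ and fixed endpoints, assuming a nonresonance condition on the linear frequencies. Rink \cite{Rink06}, building on \cite{Rink01}, removed this assumption. Thus for every number $n$ of particles, the fraction of quasi-periodic motions tends to one as the energy tends to zero. Henrici and Kappeler \cite{HK} added a term $\frac{\alpha}{3!}x^3$. They verified Kolmogorov's nondegeneracy condition for each $\alpha\ne0$ and all but at most $n$ values of $\beta$. Recent surveys are \cite{Gallavotti,BCM}.

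These results all rest on the normal form of order four. They give no information when $\alpha=\beta=0$, for instance about the potential $\frac12x^2+x^6$, although such lattices have been studied numerically \cite{BCP}. Two difficulties appear at higher order. Resonances multiply as the order grows (see \cite{BHLO} for periodic lattices), and the Hessian of the normal form is no longer a constant matrix. This paper deals with both, at all even orders. In short, we prove the following.

\medskip
\noindent{\it Let the first anharmonic term of the potential have degree $2m$. There is a threshold $m^*\ge3$, given explicitly by the prime factors of $n+1$, with these properties. If $m<m^*$, almost all low-energy motions are quasi-periodic and nearly conserve the energy of each Fourier mode. If $m\ge m^*$, most low-energy motions exchange a definite part of their energy between the modes. In both cases a positive fraction of the low-energy motions is quasi-periodic.}
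\medskip

Rink's theorem is the case $m=2$, and our proof does not use it. As in his work, some resonances turn out to be harmless because their coefficients vanish by symmetry. Here the symmetry is a Galois conjugation. Nondegeneracy is established in the sense of R\"ussmann \cite{Russmann}, using differential operators that annihilate the normal form. When harmful resonances are present, we locate a region of phase space in which they are weak.

Some questions remain open. For $m\ge m^*$ we do not decide whether tori of all kinds together have density one. For leading terms of odd degree we obtain only a generic result. None of our estimates is uniform in $n$.

\section{The lattice and its quasi-particles}

Put $N=n+1$. With positions $X_j$, momenta $Y_j$ and $X_0=X_N=0$, the Hamiltonian is
\[
H=\sum_{j=1}^n\tfrac12Y_j^2+\sum_{j=0}^nW(X_{j+1}-X_j).
\]
The potential $W$ is real analytic near $0$. Except in Theorem \ref{odd}, we assume that
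\begin{equation}\label{W}
W(x)=\tfrac12x^2+wx^{2m}+O(x^{2m+1}),\qquad w\ne0,\quad m\ge2 .
\end{equation}
This includes every even anharmonic potential with $W(0)=0$ and $W''(0)=1$.

The quasi-particles $(Q_k,P_k)$, $1\le k\le n$, are defined by
\[
(X_j,Y_j)=\sqrt{2/N}\,\sum_k(Q_k,P_k)\sin(jk\pi/N).
\]
Their frequencies are $\omega_k=2\sin(k\pi/2N)$. We write
\[
z_k=(\omega_kQ_k-iP_k)/\sqrt2=\sqrt{E_k}\,e^{i\varphi_k},\qquad I_k=E_k/\omega_k .
\]
The $E_k$ are the \emph{mode energies}, and $(I,\varphi)$ are action-angle coordinates. The quadratic part of $H$ is $H_2=\sum E_k=\omega\cdot I$. Moreover
\begin{equation}\label{strain}
X_{j+1}-X_j=\frac1{\sqrt{2N}}\sum_ku_k(j)(z_k+\bar z_k),\qquad u_k(j)=\sqrt2\cos k\theta_j,\quad\theta_j=\frac{(2j+1)\pi}{2N}.
\end{equation}
Let $\av{\cdot}$ be the average over $j=0,\dots,n$, and put $v_k=u_k^2=1+\cos2k\theta$. For integers $K$, we have $\av{\cos2K\theta}=0$ unless $N\mid K$, and $\cos 2N\theta=-1$. Hence
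\begin{equation}\label{v}
v_k+v_{N-k}=2,\qquad\av{v_k}=1,\qquad\av{v_kv_l}=1+\tfrac12\delta_{k,l}-\tfrac12\delta_{k+l,N}.
\end{equation}
The reflection $j\mapsto n-j$ multiplies $u_k$ by $(-1)^k$. The $\lceil N/2\rceil$ functions $1$ and $v_k-1$ $(k<N/2)$ are nonzero and orthogonal. So the $v_k$ span all reflection-invariant functions of $j$.

\section{The Birkhoff normal form}

A \emph{resonance} is a nonzero $\ell\in\mathbb Z^n$ with $\ell\cdot\omega=0$. Its \emph{length} is $|\ell|=\sum|\ell_k|$. By Birkhoff's theorem there is an analytic symplectic map $\Phi=\mathrm{id}+O(|z|^2)$ which removes from the terms of degree $2m$ every monomial $z^a\bar z^b$ with $(a-b)\cdot\omega\ne0$. Expanding the $2m$-th power of (\ref{strain}) gives
\[
H\circ\Phi=H_2+\kappa(B_m+R_m)+O(|z|^{2m+1}),\qquad\kappa=wN(2N)^{-m}(2m)!,
\]
where, in multi-index notation,
\begin{equation}\label{BR}
B_m=\sum_{|a|=m}\frac{\av{v^a}}{a!^2}E^a,\qquad
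R_m=\sum_{\substack{|a|+|b|=2m\\ a-b\ \text{a resonance}}}\frac{\av{u^{a+b}}}{a!\,b!}z^a\bar z^b .
\end{equation}
For a monomial of $R_m$, put $\ell=a-b$ and $d_k=\min(a_k,b_k)$. Then $|\ell|+2|d|=2m$, so $|\ell|$ is even. The coefficient is a positive multiple of
\begin{equation}\label{coef}
\av{U_\ell\,v^d},\qquad U_\ell:=\prod_ku_k^{|\ell_k|}.
\end{equation}

For small $\eps>0$, let $\mathcal B_\eps$ be the component of $\{H\le\eps\}$ containing the origin. Replace $z$ by $\sqrt\eps z$ and use the time $\eps^{m-1}t$. The Hamiltonian becomes
\begin{equation}\label{scaled}
H_\eps=\eps^{1-m}\omega\cdot I+\kappa(B_m+R_m)+O(\sqrt\eps),
\end{equation}
uniformly on bounded complex sets. The rescaled set $\mathcal B_\eps$ lies between the two balls $\{H_2\le1\pm C\sqrt\eps\}$. After rescaling, $\Phi$ changes the mode energies by $O(\sqrt\eps)$.

\section{Nishida's conjecture for general potentials}

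By a \emph{KAM torus} we mean an invariant analytic $n$-torus on which the flow is conjugate to a linear flow with rationally independent frequencies. Fractions of $\mathcal B_\eps$ refer to Lebesgue measure.

We say that the lattice has the \emph{Nishida property} if there are $a,C>0$ such that, for small $\eps$, all but a fraction $C\eps^a$ of $\mathcal B_\eps$ is covered by KAM tori on which each $E_k$ varies by at most $C\eps^{1+a}$.

From now on, $p$ is the least odd prime factor of $N$, if there is one. Put $m^*=\infty$ if $N$ is a prime or a power of two. Otherwise put
\begin{equation}\label{mstar}
m^*=\min\Big\{p,\ \frac{q+q'+2}4\Big\},
\end{equation}
where $q,q'$ run over the pairs, if any, of distinct odd prime factors of $N$ with $q\equiv q'\bmod4$. Note that always $m^*\ge3$.

\begin{theorem}\label{main}
Let $n\ge1$ and let $W$ be as in (\ref{W}).
\begin{itemize}
\item[i)] If $m<m^*$, the lattice has the Nishida property.
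\item[ii)] If $m\ge m^*$, it does not. Indeed, for every $\delta>0$ there is an $\eta>0$ such that, for all small $\eps$, a fraction at least $1-\delta$ of the initial data in $\mathcal B_\eps$ satisfies
\[
\max_k\ \max_{0\le t\le\eps^{1-m}}|E_k(t)-E_k(0)|\ge\eta\,\eps .
\]
\item[iii)] For all $m$ and $n$ there is a $c>0$ such that KAM tori cover a fraction at least $c$ of $\mathcal B_\eps$ for all small $\eps$.
\end{itemize}
\end{theorem}

For example, the lattices with $2m=6$ or $8$ have the Nishida property unless $N\in\{6,9,12,\dots\}$. When $N$ is a power of two, as in \cite{FPU}, the property holds for all $m$. For $N=77$ we get $m^*=5$, which is smaller than $p$.

Our methods also extend the generic result of \cite{HK} from cubic terms to terms of higher odd degree, for suitable $N$.

\begin{theorem}\label{odd}
Let $W=\frac12x^2+\sum_{s\ge r}w_sx^s$ with $r\ge3$ odd and $w_r\ne0$. Suppose that $N$ is prime or has no odd prime factor below $2r-2$. Then the Nishida property holds, except possibly when $w_s=0$ for all even $s<2r-2$ and $w_{2r-2}/w_r^2$ is one of at most $n$ numbers depending only on $n$ and $r$.
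\end{theorem}

\section{Resonances}

We first translate resonances into vanishing sums of roots of unity. The reduction to squarefree order and the slicing argument below are classical \cite{Mann,CJ}. See \cite{LL,PR} for related classifications, and \cite{Rink01,BHLO} for their use in FPU lattices. We prove the statements that we need.

Let $\mu_s$ be the group of $s$-th roots of unity, and let $\Gamma$ be the product of the groups $\mu_q$ over the odd primes $q\mid N$. A function $g:\Gamma\to\mathbb Z$ is a \emph{vanishing sum} if $\sum g(\xi)\xi=0$. Its \emph{weight} is $|g|=\sum|g(\xi)|$. The parity of the weight is additive. A \emph{polygon} is $\pm$ the indicator function of a coset of some $\mu_q$, so it has odd weight. The vanishing sums on a single $\mu_q$ are the constants.

Let $\Gamma'$ be the product of the factors of $\Gamma$ of order less than $q$. A vanishing sum $g$ on $\Gamma'\mu_q$ has \emph{slices}
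\[
g_j(\xi)=g(\xi e^{2\pi ij/q}),\qquad\xi\in\Gamma',\quad j\in\mathbb Z/q .
\]
The $q$-th cyclotomic polynomial is irreducible over $\mathbb Q(\Gamma')$. Therefore $\Sigma=\sum_\xi g_j(\xi)\xi$ does not depend on $j$. In particular, the difference of two slices is a vanishing sum.

\begin{lemma}\label{weights}
A nonzero vanishing sum that is not a polygon has weight at least $2p$, and at least $3p-2$ if its weight is odd. In particular, every nonzero vanishing sum has weight at least $p$, and at least $2p$ if its weight is even.
\end{lemma}

\begin{proof}
We use induction on the number of primes, the case of one prime being clear. Slice with respect to the largest prime $q\ge p+2$.

If $\Sigma=0$, every slice is a vanishing sum. If only one slice is nonzero, the induction hypothesis applies. Otherwise $|g|\ge2p$. If moreover $|g|$ is odd, then either three slices are nonzero or a nonzero slice has even weight. In both cases $|g|\ge3p$.

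If $\Sigma\ne0$, all slices are nonzero. Let $h$ be one of least weight $s$, and call a slice \emph{exceptional} if it differs from $h$. By induction,
\begin{equation}\label{exc}
|g_j|\ge p-s\ \text{ for exceptional }g_j,\quad\text{and }\ |g_j|\ge2p-s\ \text{ if also }|g_j|\equiv s\bmod2 .
\end{equation}
If $s\ge3$, then $|g|\ge3p$. If $s=2$, then $|g|\ge2q$. An odd total weight then forces an exceptional slice, so that $|g|\ge2(q-1)+p-2\ge3p$.

Let $s=1$. Without exceptional slices, $g$ is a polygon. With exactly one, $|g|\ge q+p-2\ge2p$, and $|g|\ge q+2p-2\ge3p$ if $|g|$ is odd. With two or more, $|g|\ge q-2+2(p-1)\ge3p-2$.
\end{proof}

Let $\zeta=e^{i\pi/2N}$, so that $\omega_k=\zeta^{N-k}+\zeta^{k-N}$. Given a resonance $\ell$, define $f$ on $\mu_{4N}$ by
\[
f(\pm\zeta^{N-k})=f(\pm\zeta^{k-N})=\pm\ell_k,\qquad f(\pm1)=f(\pm i)=0 .
\]
Then $\sum f(x)x=0$. The numbers $4N$ and $2|\Gamma|$ have the same prime factors, so the degree $[\mathbb Q(\zeta):\mathbb Q(\Gamma)]$ equals the index of $\pm\Gamma$ in $\mu_{4N}$. Coset representatives therefore form a basis. It follows that for each coset $\pm x\Gamma$, the function $g(\xi)=f(x\xi)$ is a vanishing sum.

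Inversion fixes the cosets $\pm\Gamma$ and $\pm i\Gamma$ and pairs the others. Thus $\ell$ is a sum of resonances with disjoint supports, which we call \emph{blocks}. They are of two kinds.
\begin{itemize}
\item A \emph{paired} block comes from two mutually inverse cosets. Its length is $|g|$.
\item A \emph{symmetric} block comes from $x=1$ or $x=i$. Its length is $|g|/2$. It satisfies $g(1)=0$ and $g=g^*$. Here $g^*(\xi)=g(\xi^{-1})$ if $x=1$, and $g^*(\xi)=-g(\xi^{-1})$ if $x=i$.
\end{itemize}
By Lemma \ref{weights}, \emph{every block has length at least $p$}. If $N$ is a power of two, then $\Gamma$ is trivial. If $N$ is an odd prime, all blocks are symmetric and $g$ is constant, hence zero. In these two cases there are no resonances, as Hemmer \cite{Hemmer} showed.

We always slice a symmetric block with respect to the largest prime $q$ that divides the order of a point in the support of $g$. Then $g_{-j}=g_j^*$, some $g_j$ with $j\ne0$ is nonzero, $g_0(1)=0$, and $|g_0|$ is even. Also $q>p$, because a constant vanishing at $1$ is zero.

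\begin{proposition}\label{short}
Let $\ell$ be a resonance of even length at most $2p-2$. Then $|\ell|\ge2m^*-2$ and $\av{U_\ell}=0$. If $|\ell|=4$, then moreover $3\mid N$, $\ell_{N/3}\ne0$, and $\av{U_\ell v^d}=0$ for all $d$ supported in $\{N/3,2N/3\}$.
\end{proposition}

\begin{proof}
The resonance $\ell$ is a single block. By Lemma \ref{weights} it is not paired. So it is symmetric, with $|g|\le4p-4$ and $4\mid|g|$.

Suppose that $\Sigma=0$. Then $g_0$ and each pair $g_{\pm j}$ contribute either nothing or at least $2p$ to $|g|$. So only one pair is nonzero. Its members have the even weight $|g|/2<2p$, which is impossible.

Hence all slices are nonzero. Let $h$ be one of least weight $s$. Since $s\le(4p-4)/(p+2)$, we have $s\le3$ and $s<p$. The vanishing sum $h-h^*$ has even weight less than $2p$, so $h=h^*$. Consequently $g_j$ is exceptional if and only if $g_{-j}$ is. We now apply (\ref{exc}).

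\emph{Case $s=3$.} The slice $g_0$ has even weight and is therefore exceptional. This gives $|g|\ge3(q-1)+p-3\ge4p$, a contradiction.

\emph{Case $s=2$.} As $4\nmid2q$, some slice is exceptional. If $g_0$ were, then $|g|\ge2(q-1)+2p-2\ge4p$. So $h=g_0$, and a pair of slices is exceptional. Thus
\[
|g|\ge2(q-2)+2(p-2)\ge4p-4 .
\]
Equality must hold. So $q=p+2$, $\Gamma'=\mu_p$, and each exceptional slice is $h$ plus a nonzero constant and has weight $p-2$. The slice $h=g_0$ is supported on one pair $\{\xi,\xi^{-1}\}$. Its two values have the same sign, since otherwise an exceptional slice would have weight at least $p$. Hence $x=1$, and every slice is invariant under inversion. Put $q'=p$.

\emph{Case $s=1$.} From $h=h^*$ we get $x=1$ and $h=\pm\mathbf 1_{\{1\}}$. The slice $g_0$ is exceptional. If no other slice is, then $g_0-h$ has the odd weight $|g|-q+2\le3p-4$. It is therefore a polygon containing $1$, namely $\mp\mathbf 1_{\mu_{q'}}$ for some prime $q'<q$. Then $|g|=q+q'-2$, and $q\equiv q'\bmod4$. Otherwise at least three slices are exceptional, and
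\[
|g|\ge q-3+3(p-1)\ge4p-4 .
\]
Then $|g|=4p-4$, $q=p+2$ and $\Gamma'=\mu_p$, and we put $q'=p$. In both subcases every slice is supported on $\mu_{q'}$ and is constant on $\mu_{q'}\setminus\{1\}$, where $g_0=\mp1$.

In all cases $|\ell|$ equals $2p-2$, or $(q+q')/2-1$ with $q\equiv q'\bmod 4$. So $|\ell|\ge2m^*-2$.

To compute the coefficient, put $t=2j+1$ in (\ref{strain}). Then $u_k(j)=(-1)^j\sqrt2\,\mathrm{Im}\,\zeta^{(N-k)t}$. Since $t$ is odd, $|\ell|$ is even and $x=1$, it follows that
\[
U_\ell=\text{const}\cdot\prod_\xi(\mathrm{Im}\,\xi^t)^{|g(\xi)|}.
\]
The product runs over one member of each pair $\{\xi,\xi^{-1}\}$ in the support of $g$. We take the slices $1,\dots,(q-1)/2$ and half of slice $0$. The product depends only on $t\bmod qq'$, and $t$ takes each residue equally often.

Substitute $et$ for $t$, where $e\equiv1\bmod q$. Modulo $q'$, take $e\equiv-1$ if $s=2$, and let $e$ be a quadratic nonresidue if $s=1$. The factors from each slice other than $0$ are permuted. For $s=2$, slice $0$ contributes a single sine, which changes sign. For $s=1$, it contributes $\prod_{a=1}^{(q'-1)/2}\sin(2\pi at/q')$, which changes sign by Gauss's lemma. Hence $\av{U_\ell}=0$.

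Finally, $|\ell|=4$ forces $q'=3$. The slice $g_0$ is then nonzero on $\mu_3$, which corresponds to the frequency $\omega_{N/3}=1$. The functions $v_{N/3}$ and $v_{2N/3}$ depend only on whether $3\mid t$, so the substitution leaves them unchanged.
\end{proof}

\section{Near-integrability}

\begin{theorem}\label{threshold}
The normal form of order $2m$ depends only on the mode energies, that is $R_m=0$, if and only if $m<m^*$.
\end{theorem}

\begin{proof}
If $m^*=\infty$, there are no resonances. Let $m<m^*<\infty$. Every resonance in (\ref{BR}) has even length at most $2m\le2m^*-2\le2p-2$. By Proposition \ref{short}, $|\ell|=2m$. So $d=0$, and the coefficient (\ref{coef}) vanishes.

For the converse, note that $v_1+v_n=2$. So if (\ref{coef}) is nonzero for some $d$, it is nonzero for some $d$ of any greater length. It therefore suffices to treat $m=m^*$.

Suppose that $m^*=p$. Since $N>p$, we have $\zeta^4\notin\mu_p$. The $p$ numbers $2\,\mathrm{Re}(\zeta\xi)$, $\xi\in\mu_p$, are then of the form $\pm\omega_k$ with distinct $k$, and they add up to zero. Twice this relation is a resonance $\ell$ of length $2p$. Here $U_\ell\ge0$ and $U_\ell(0)>0$, so $\av{U_\ell}>0$.

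Suppose that $m^*=(q+q'+2)/4$. The relation
\[
\sum_{a=1}^{(q-1)/2}2\cos\frac{2\pi a}q=-1=\sum_{a=1}^{(q'-1)/2}2\cos\frac{2\pi a}{q'}
\]
is a resonance of even length $2m^*-2$, involving only modes $k\equiv N\bmod2$. So $U_\ell$ is reflection-invariant, and $U_\ell(0)>0$. The $v_k$ span the invariant functions, so $\av{U_\ell v_k}\ne0$ for some $k$.
\end{proof}

When $R_m\ne0$, we shall put most of the energy into a few modes. Let $S$ be the set of modes divisible by $N/p_0$, where $p_0$ is the least prime factor of $N$. Thus $S=\{N/2\}$ for even $N$, and $p_0=p$ for odd $N$. The \emph{transverse degree} of $z^a\bar z^b$ is $\sum_{k\notin S}(a_k+b_k)$.

\begin{proposition}\label{transverse}
Every monomial occurring in $R_m$ has transverse degree at least $4$. If the transverse degree is $4$, then $\ell_k\ne0$ for some $k\in S$.
\end{proposition}

\begin{proof}
Take a monomial with nonzero coefficient and transverse degree at most $4$. Suppose that $\ell$ vanishes on $S$. Then $|\ell|\le4$. By Proposition \ref{short}, $|\ell|=4$, $3\mid N$ and $\ell_{N/3}\ne0$. In particular $d$ is supported in $S$. For odd $N$ this contradicts $N/3\in S$. For even $N$ we have $v^d=1$, so the coefficient is $\av{U_\ell}=0$, again a contradiction.

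So some block of $\ell$ meets $S$. Suppose now that the transverse degree is at most $3$. Let $\lambda\le3$ be the length of the part of this block outside $S$. Blocks that miss $S$ have length at least $3$.

\emph{Even $N$.} The block is paired, with $x=e^{i\pi/4}$ and $g(1)=\ell_{N/2}$. Since $|\mathrm{Re}\,\xi|<1$ on $\Gamma\setminus\{1\}$, we have $1\le|g(1)|<\lambda$. So $\lambda\ge2$, and $\ell$ has no other block. Then $|g|=|\ell|$ is even and at most $5$, contradicting Lemma \ref{weights}.

\emph{Odd $N$.} The modes in $S$ correspond to the points of $\mu_p\setminus\{1\}$ in symmetric blocks. So the block is symmetric, and
\[
\lambda=\sum_{j=1}^{(q-1)/2}|g_j|+\tfrac12\sum_{\xi\notin\mu_p}|g_0(\xi)| .
\]
If $\Sigma=0$, the first sum is at least $3$. Then $g_0$ is a vanishing sum on $\mu_p$ with $g_0(1)=0$. So $g_0=0$, and the block misses $S$, a contradiction.

Hence all slices are nonzero, $q\in\{5,7\}$ and $\lambda\ge2$. This holds for every block meeting $S$, so $\ell$ is a single block. Some slice $h$ has weight one. As $|h-h^*|\le2$, we get $h=h^*=\pm\mathbf 1_{\{1\}}$.

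All slices are supported in $\mu_p$. For $q=5$ this holds because $\Gamma'=\mu_3$. For $q=7$, the slices $g_j$ with $j\ne0$ have weight one and so equal $h$, and the second sum in $\lambda$ vanishes. It follows that $g_0=h\mp\mathbf 1_{\mu_p}$ and $|\ell|=\lambda+(p-1)/2$.

If $p=5$, then $q=7$ and $|\ell|=5$, which is odd. So $p=3$, $\lambda=3$ and $|\ell|=4$, and $d$ is supported in $S=\{N/3,2N/3\}$. By Proposition \ref{short} the coefficient vanishes. This is the final contradiction.
\end{proof}

\section{Nondegeneracy}

In this section $\partial_k=\partial/\partial E_k$ and $\bar k=N-k$. By (\ref{BR}),
\begin{equation}\label{der}
\partial_k^sB_m=\sum_{|b|=m-s}\frac{b_k!}{(b_k+s)!}\av{v^bv_k^s}\frac{E^b}{b!^2}.
\end{equation}
We want to show that $B_m$ is not constant in any direction. We begin with lattices for which $N$ is prime.

\begin{lemma}\label{prime}
Let $N$ be an odd prime and $m\ge3$. If $c\cdot\nabla B_m+\sigma B_{m-1}=0$ with $c\in\R^n$ and $\sigma\in\R$, then $c=0$ and $\sigma=0$.
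\end{lemma}

\begin{proof}
It suffices to show that $c=0$.

\emph{The case $N=3$.} Here $2v_1=(3,0,3)$ and $2v_2=(1,4,1)$. The coefficient of $E_1^iE_2^{m-1-i}$ gives
\[
\frac{3c_1}{i+1}+\frac{c_2}{m-i}+2\sigma=0,\qquad1\le i\le m-1 .
\]
If $m\ge4$, clearing denominators yields a polynomial in $i$ of degree at most two with three zeros. It vanishes identically, and its values at $i=-1$ and $i=m$ give $c=0$. If $m=3$, the two equations give $c_1=c_2=-\sigma$. The coefficient of $E_2^2$ gives $6c_1+22c_2+36\sigma=0$. Again $c=0$.

\emph{Annihilators for $N\ge5$.} Put $D_k=\partial_kE_k\partial_k$ and $T_k=D_k+D_{\bar k}$. Since $D_kE_k^a=a^2E_k^{a-1}$, we find from (\ref{v}) that
\[
T_kB_m=2B_{m-1}\quad\text{for every }k.
\]
Take two different pairs $\{k,\bar k\}$ and $\{l,\bar l\}$. Both $L=T_k-T_l$ and $c\cdot\nabla+\frac\sigma2T_k$ annihilate $B_m$, and hence so do their iterated commutators. Define
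\[
Z_s=c_k\partial_k^s+c_{\bar k}\partial_{\bar k}^s-(-1)^s(c_l\partial_l^s+c_{\bar l}\partial_{\bar l}^s).
\]
As $[\partial_k^s,D_k]=s\,\partial_k^{s+1}$, the first commutator is $Z_2$, and $[Z_s,L]=sZ_{s+1}$. Thus $Z_sB_m=0$ for all $s\ge2$.

\emph{The cases $N\ge7$, and $N=5$ with $m=3$.} If $N\ge7$, there is a third pair, and its operator $T$ commutes with $Z_2$. Applying it $m-3$ times gives $Z_2B_3=0$. For $m=3$ we already have this equation. Since $\av{v_k^3}=\frac52$ and $\av{v_kv_{\bar k}^2}=\frac12$, the coefficient of $E_k$ reads
\begin{equation}\label{three}
\tfrac5{12}c_k+\tfrac14c_{\bar k}=\tfrac12\av{v_k(c_lv_l^2+c_{\bar l}v_{\bar l}^2)}.
\end{equation}
Adding the same equation for $\bar k$ gives $\frac23(c_k+c_{\bar k})=\frac32(c_l+c_{\bar l})$. The two pairs can be interchanged, so both sums vanish. The right side of (\ref{three}) is now $2c_l\av{v_k(v_l-1)}=0$. Hence $c_k=0$.

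\emph{The case $N=5$, $m\ge4$.} The sites $j=0,1,2$ occur in averages with multiplicities $2,2,1$. At these sites
\[
2v_1=(\beta,\alpha,0),\quad2v_3=(\alpha,\beta,0),\quad2v_2=(\gamma,\gamma^{-1},4),\quad2v_4=(\gamma^{-1},\gamma,4),
\]
where now $\alpha,\beta=(5\mp\sqrt5)/2$ and $\gamma=(3+\sqrt5)/2$. Put $A_s=\alpha^s+\beta^s$ and $G_s=\gamma^s+\gamma^{-s}$. The $G_s$ are integers, with $G_2,\dots,G_5=7,18,47,123$.

The permutation $(1\,3)(2\,4)$ of the variables preserves $B_m$ and $B_{m-1}$. By linearity we may assume that $(c_3,c_2)=\pm(c_1,c_4)$. Then for $s=m-2$ or for $s=m-1$,
\[
Z_s=c_1(\partial_1^s+\partial_3^s)+c_4(\partial_2^s+\partial_4^s).
\]
If $s=m-2$, the coefficients of $E_1E_3$ and $E_2E_4$ in $Z_sB_m$ give
\[
A_sc_1+(s+1)G_sc_4=0,\qquad(s+1)A_sc_1+(G_s+2^{2s+3})c_4=0 .
\]
A nonzero solution requires $s(s+2)G_s=2^{2s+3}$. Then $s$ and $s+2$ are powers of two, so $s=2$. But $G_2=7$.

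If $s=m-1\ge3$, the coefficients of $E_1$ and $E_2$ give
\[
\Big(\frac{A_{s+1}}{s+1}+5A_{s-1}\Big)c_1+5G_sc_4=0,\qquad
3A_sc_1+\Big(\frac{G_{s+1}+2\cdot4^s}{s+1}+G_{s-1}+2\cdot4^s\Big)c_4=0 .
\]
We have $3\le A_{i+1}/A_i\le4$ for $i\ge1$. So the determinant is at least
\[
A_s\Big[\,2\Big(\frac3{s+1}+\frac54\Big)\frac{s+2}{s+1}\,4^s-15G_s\Big].
\]
The bracket equals $50$ for $s=3$ and exceeds $400$ for $s=4$. For $s\ge5$ it is positive because $4^s>6G_s$. Hence $c=0$.
\end{proof}

\begin{proposition}\label{nondeg}
Let $N\ge2$, $m\ge2$ and $0\ne c\in\R^n$. Then $c\cdot\nabla B_m$ contains a monomial $E^b$ with $\sum_{l\notin S}b_l\le1$. If $m\ge3$, $\sum c_k=0$ and $c$ does not vanish on $S$, then it contains a monomial with $b$ supported in $S$.
\end{proposition}

\begin{proof}
Put $\sigma=\sum_{l\notin S}c_l$. For the first statement, we assume that all the coefficients in question vanish, and show that $c=0$.

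Let $N$ be even and $k=N/2$, so that $v_k=1$. By (\ref{v}) and (\ref{der}), the coefficients of $E_k^{m-1}$ and $E_k^{m-2}E_l$ $(l\ne k)$ are positive multiples of
\[
\frac{c_k}m+\sigma\qquad\text{and}\qquad\frac{c_k}{m-1}+\sigma-\tfrac14c_l-\tfrac12c_{\bar l}.
\]
If they all vanish, then $c_l=4c_k/(3m(m-1))$ for every $l\ne k$. The first expression is then a positive multiple of $c_k$, so $c=0$. If $\sum c_i=0$, the first expression equals $c_k(1/m-1)$. This proves the second statement for even $N$.

Let $N$ be odd. For $m=2$, the equations are
\begin{equation}\label{two}
\tfrac14c_l+\tfrac12c_{\bar l}=\sum_kc_k .
\end{equation}
They give $c_l=\frac43\sum c_k$ for all $l$, and hence $c=0$.

Let $m\ge3$ and let $b$ be supported in $S$. Then $v^b$ is a combination of functions $\cos2K\theta$ with $K$ divisible by $N/p$. So $\av{v^bv_l}=\av{v^b}$ for $l\notin S$. Moreover, the $v_k$ with $k\in S$ are periodic repetitions of those of the lattice with $N=p$. When we set $E_l=0$ for $l\notin S$, the polynomial $c\cdot\nabla B_m$ therefore becomes
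\[
\sum_{k\in S}c_k\partial_kB_m^{(p)}+\sigma B_{m-1}^{(p)},
\]
where the superscript refers to that smaller lattice. By Lemma \ref{prime}, this vanishes only if $\sigma=0$ and $c=0$ on $S$. This proves the second statement.

In that case the coefficients of $E^bE_l$, with $l\notin S$ and $b$ supported in $S$, give
\[
\Big\langle v^bv_l\Big(\sum_kc_kv_k-\tfrac12c_lv_l\Big)\Big\rangle=0,\qquad|b|=m-2 .
\]
By (\ref{v}), the constant $1$ is a combination of these $v^b$. So (\ref{two}) holds for $l\notin S$, with right side zero. Hence $c=0$.
\end{proof}

\section{Invariant tori}

We need a KAM theorem under a condition of R\"ussmann type \cite{Russmann}. Its threshold must be polynomial in the data and independent of the large linear term in (\ref{scaled}). The proof follows the scheme of Arnol'd \cite{Arnold}, and we include it to verify these two points. We write $\Pi_r$ for the complex $r$-neighbourhood of $\Pi\subset\R^n$, and $\T^n_s$ for the strip $|\mathrm{Im}\,\varphi_k|<s$. Derivatives are now taken with respect to $I$.

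\begin{theorem}\label{KAM}
For $n\ge1$ and $m\ge2$ there are $\Lambda,\rho_0>0$ with the following property. Let $0<\rho<\rho_0$, and let $\mathcal C\subset\R^n$ be a closed cube of side $\rho$. Let $h(I)$ and $F(I,\varphi)$ be real analytic on $\mathcal C_\rho\times\T^n_1$, with $|h|\le1/\rho$, $|F|\le\rho^\Lambda$ and
\begin{equation}\label{russ}
\max_{|b|=m-1}|\partial^b(c\cdot\nabla h)(I)|\ge\rho|c|\qquad(I\in\mathcal C,\ c\in\R^n).
\end{equation}
Then for every $\Omega\in\R^n$, KAM tori of $\Omega\cdot I+h+F$ contained in $\mathcal C\times\T^n$ cover a fraction at least $1-(2n+1)\rho$ of that set.
\end{theorem}

\begin{proof}
Constants $C$ depend only on $n$ and $m$. We first take $\Lambda$ large and then $\rho_0$ small. Put
\[
\Theta=(m-1)(n+m+7),\qquad t_\nu=\rho^{(3/2)^\nu},\qquad r_\nu=t_\nu^{\Theta+5},\qquad s_\nu=\tfrac12+2^{-\nu-1}.
\]
Let $\Pi_0$ be the concentric cube of side $\rho-2\rho^2$, and let $h_0=h$, $F_0=F$. We construct decreasing compact sets $\Pi_\nu$ and Hamiltonians $\Omega\cdot I+h_\nu+F_\nu$ on $\mathcal D_\nu=(\Pi_\nu)_{r_\nu}\times\T^n_{s_\nu}$. They will satisfy $|F_\nu|\le t_\nu^\Lambda$ and $h_{\nu+1}=h_\nu+[F_\nu]$, where $[\cdot]$ is the average over $\varphi$.

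By Cauchy's estimates, the derivatives of $[F_\nu]$ of order at most $m+1$ are bounded by $t_\nu^{\Lambda/2}$ on $(\Pi_\nu)_{r_\nu/2}$. On $\R^n$ the same bound holds after multiplication by a cut-off at scale $r_\nu$ that equals $1$ near $\Pi_\nu$. Summing over the earlier steps gives two facts. The Hessian of $h_\nu$ is at most $C\rho^{-3}$ on $(\Pi_\nu)_{r_\nu}$. Also, $h_\nu$ agrees near $\Pi_\nu$ with a smooth function $\tilde h_\nu$ that is $\rho^2$-close to $h$ in $C^{m+1}(\mathcal C)$.

\emph{The inductive step.} Write $t=t_\nu$ and $\Omega_\nu=\Omega+\nabla h_\nu$, and define
\[
\Pi_{\nu+1}=\{I\in\Pi_\nu:\ |\ell\cdot\Omega_\nu(I)|\ge t^\Theta\ \text{ for }0<|\ell|\le1/t\}.
\]
On $(\Pi_{\nu+1})_{r_\nu}$ these divisors change by at most $Ct^{-1}\rho^{-3}r_\nu\le t^\Theta/2$. Split $F_\nu=[F_\nu]+F^\le+F^>$, where $F^\le$ contains the harmonics with $0<|\ell|\le1/t$. Put
\[
\chi=\sum_{0<|\ell|\le1/t}\frac{F_{\nu,\ell}(I)}{i\,\ell\cdot\Omega_\nu(I)}e^{i\ell\cdot\varphi},\qquad\text{so that}\quad|\chi|\le Ct^{\Lambda-\Theta-n}.
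\]
For $0\le u\le1$, the flow $\Phi^u_\nu$ of $\chi$ is $t^{3\Lambda/4}$-close to the identity in $C^1(\mathcal D_{\nu+1})$. It maps $\mathcal D_{\nu+1}$ into $(\Pi_{\nu+1})_{r_\nu/2}\times\T^n_{s_\nu-2^{-\nu-3}}$. On that set, $|F^>|\le t^{2\Lambda}$ by the exponential decay of Fourier coefficients. Since $\{\Omega\cdot I+h_\nu,\chi\}=-F^\le$, the map $\Phi_\nu^1$ produces the new perturbation
\[
F_{\nu+1}=F^>+(F_\nu\circ\Phi_\nu^1-F_\nu)-\int_0^1(F^\le\circ\Phi_\nu^u-F^\le)\,du .
\]
It is bounded by $t^{2\Lambda}+Ct^{\Lambda-n}r_\nu^{-1}t^{3\Lambda/4}\le t_{\nu+1}^\Lambda$. No estimate involves the size of $\Omega$.

\emph{The excluded actions.} Divide $\mathcal C$ into equal cubes of side comparable to $\rho^{m+4}$, and let $f=\ell\cdot(\Omega+\nabla\tilde h_\nu)/|\ell|$. The $m$-th derivatives of $f$ are at most $C\rho^{-m-2}$. By (\ref{russ}) and polarization, each small cube therefore has a unit vector $e$ with $|\partial_e^{m-1}f|\ge\rho/C$ throughout. By the one-variable sublevel estimate \cite{Pyartli}, each line parallel to $e$ meets the part of the cube where $|f|<t^\Theta$ in length at most $C(t^\Theta/\rho)^{1/(m-1)}$.

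There are at most $Ct^{-n}$ vectors $\ell$. So step $\nu$ removes a fraction at most $Ct^{\Theta/(m-1)-m-5-n}=Ct^2$ of $\mathcal C$. Hence $\Pi_\infty=\bigcap\Pi_\nu$ has relative measure at least $1-(2n+1)\rho$.

\emph{The limit.} The maps $\Psi_\nu=\Phi_0^1\circ\dots\circ\Phi_{\nu-1}^1$ are $\rho^3$-close to the identity in $C^1$. They converge uniformly on $\Pi_\infty\times\T^n_{1/2}$ to a map $\Psi$. For $I\in\Pi_\infty$, the derivatives of $F_\nu$ tend to zero. So $\Psi(I,\cdot)$ embeds an invariant analytic torus with frequency $\Omega_\infty=\lim\Omega_\nu(I)$. For $\ell\ne0$ and large $\nu$ we have $|\ell\cdot\Omega_\infty|\ge t_\nu^\Theta/2$, so this is a KAM torus.

Finally, the $\Psi_\nu$ preserve volume. For large $\nu$ they map $\Pi_\infty\times\T^n$ into any given neighbourhood of the compact set $\Psi(\Pi_\infty\times\T^n)$. The volume of this set is therefore at least that of $\Pi_\infty\times\T^n$.
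\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
By Theorem \ref{threshold}, $R_m=0$. Let $h=\kappa B_m$. The derivatives in (\ref{russ}) are constants, and by Proposition \ref{nondeg} they are not all zero when $c\ne0$. So (\ref{russ}) holds for small $\rho$.

Take $\rho=\eps^{1/(3\Lambda)}$. Cover all but a fraction $O(\rho)$ of the simplex $\{I_k\ge0,\ \omega\cdot I\le1\}$ by non-overlapping cubes of side $\rho$, at distance at least $2\rho$ from its boundary. On each $\mathcal C_\rho\times\T^n_1$, the remainder in (\ref{scaled}) is analytic and smaller than $\rho^\Lambda$. Theorem \ref{KAM} gives tori covering all but a fraction $O(\rho)$ of $\mathcal B_\eps$. On each of them the rescaled mode energies vary by $O(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
By Theorem \ref{threshold}, some $\partial R_m/\partial\varphi_k$ is a nonzero polynomial in $z,\bar z$. So along almost every orbit of $\kappa(B_m+R_m)$, the mode energies are not constant during the time interval $[0,1]$. For small $\eta$, one of them changes by more than $2\eta$ for all initial data outside a fraction $\delta/2$ of the unit ball.

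The flow of $H_2$ is an isometry that preserves $B_m+R_m$ and each $E_k$. In a frame rotating with this flow, the first term of (\ref{scaled}) disappears and the remainder is still $O(\sqrt\eps)$. By Gronwall's lemma, the mode energies for $H_\eps$ and for $\kappa(B_m+R_m)$ differ by $O(\sqrt\eps)$ on $[0,1]$. Undoing the scaling gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
By i), we may assume that $m\ge m^*\ge3$. Write $B=\kappa B_m$ and $R=\kappa R_m$. Put $I=(J,\tau^2K)$, where $J$ contains the actions in $S$ and $\tau$ is a small parameter independent of $\eps$.

For a resonance $\ell$, consider the divisor
\[
\Delta_\ell=\ell\cdot\nabla_IB(J,\tau^2K).
\]
Apply Proposition \ref{nondeg} with $c_k=\ell_k\omega_k$, so that $\sum c_k=0$. It shows that the expansion of $\Delta_\ell$ in $\tau$ starts at order $\tau^0$ or $\tau^2$, and at order $\tau^0$ if $\ell$ does not vanish on $S$. Choose $(J_0,K_0)$ with positive entries and $\sum_{k\in S}\omega_kJ_{0,k}<1$, at which none of the countably many leading coefficients vanishes.

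Let $\mathcal A$ be the algebra of functions with these three properties:
\begin{itemize}
\item they are real analytic for $(J,K,\tau)$ near $(J_0,K_0,0)$ and $\varphi$ in a strip of width greater than $1$;
\item they Poisson commute with $H_2$;
\item their Taylor coefficients in $\tau$ are trigonometric polynomials in $\varphi$.
\end{itemize}
We have $\{\tau^a\mathcal A,\tau^b\mathcal A\}\subset\tau^{a+b-2}\mathcal A$. If $\chi\in\tau^3\mathcal A$, its time-one map is analytic in $\tau$ and $O(\tau)$-close to the identity in $(J,K,\varphi)$. It preserves $H_2$ and $\mathcal A$, and acts on Taylor expansions by the Lie series.

We claim that for every $s\ge4$, a finite composition of such maps transforms $B+R$ into
\begin{equation}\label{second}
B+Z+\tau^sG,\qquad G\in\mathcal A,\quad Z\in\tau^5\mathcal A\ \text{ independent of }\varphi .
\end{equation}
For $s=4$ this holds with $Z=0$, by Proposition \ref{transverse}. Given (\ref{second}), write $G|_{\tau=0}=\sum G_\ell e^{i\ell\cdot\varphi}$, a finite sum, and put
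\[
\chi=\tau^s\sum_{\ell\ne0}\frac{G_\ell}{i\Delta_\ell}e^{i\ell\cdot\varphi}.
\]
If $s\ge5$, then $\chi\in\tau^{s-2}\mathcal A\subset\tau^3\mathcal A$. If $s=4$, then $G_0=0$, and by Proposition \ref{transverse} only divisors of order $\tau^0$ occur. So in that case $\chi\in\tau^4\mathcal A$.

The bracket $\{B,\chi\}$ cancels the nonzero harmonics of order $\tau^s$. The bracket $\{Z,\chi\}$ and all other new terms lie in $\tau^{s+1}\mathcal A$. Adding $\tau^sG_0$ to $Z$ proves the claim for $s+1$.

Fix $s>3\Lambda$. Let $\rho=\tau^3$, let $\mathcal C$ be the cube of side $\rho$ centred at $(J_0,\tau^2K_0)$, and put $h=B+Z$. Consider the derivatives $\partial^b(c\cdot\nabla h)$ with $|b|=m-1$ and $\sum_{l\notin S}b_l\le1$. The contributions of $B$ are constants. By Proposition \ref{nondeg}, the largest of them is at least a fixed multiple of $|c|$. The contributions of $Z$ are $O(\tau)|c|$, because they involve at most two derivatives in actions outside $S$, each costing a factor $\tau^{-2}$.

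So (\ref{russ}) holds for small $\tau$. We fix $\tau$ so small that in addition $|\tau^sG|\le\frac12\rho^\Lambda$ and $|h|\le1/\rho$.

The transformation preserves $H_2$, so (\ref{scaled}) becomes
\[
\eps^{1-m}\omega\cdot I+h+\tau^sG+O(\sqrt\eps).
\]
For all small $\eps$, Theorem \ref{KAM} now gives KAM tori of total volume at least $\frac12(2\pi\rho)^n$. They lie in the rescaled set $\mathcal B_\eps$, whose volume is bounded. Since $\rho$ does not depend on $\eps$, this proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Every block has length at least $p$, and there are no resonances at all if $N$ is a prime or a power of two. So no resonance has length at most $2r-2$. The Birkhoff normal form of order $2r-2$ therefore depends only on $E$.

Terms nonlinear in the $w_s$ first appear in degree $2r-2$. If $w_{2m}\ne0$ for some $4\le 2m<2r-2$, take the least such $m$. The leading anharmonic term of the normal form is then a nonzero multiple of $B_m$, and the proof of Theorem \ref{main} i) applies.

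Otherwise the terms of degree $2r-2$ come first. They form a nonzero multiple of $\lambda B_{r-1}+V$, where $\lambda=w_{2r-2}/w_r^2$ and $V$ is a homogeneous polynomial in $E$ depending only on $n$ and $r$. By Proposition \ref{nondeg}, some $n\times n$ minor of the linear map $c\mapsto c\cdot\nabla(\lambda B_{r-1}+V)$ is a polynomial of degree exactly $n$ in $\lambda$. Away from its zeros, the proof of Theorem \ref{main} i) applies again.
\end{proof}

\end{document}
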